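\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\grd}{\mathfrak{g}^r_d}
\newcommand{\sgrd}{\mathcal{G}^r_d}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}_{g,1}}
\newcommand{\Mi}{\mathcal{M}_{g,1}^{\mathrm{irr}}}

\title[Khosla's push-forward formula]
{A short proof of Khosla's push-forward formula when $\rho=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

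\begin{document}

\begin{abstract}
  When the Brill--Noether number is zero, Khosla's formula gives the
  images in $A^1(\Mb_{g,1})$ of three tautological classes on the
  space of linear series. We give a short proof of the formula,
  including all boundary coefficients. It rests on two complete
  families of integral curves along which the space of linear series
  is finite and flat, so that one application of the Porteous formula
  supplies all the enumerative information.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many of the effective divisors that matter for the birational geometry
of $\Mb_g$ are defined by a condition on a linear series. If
\begin{equation*}
  \rho(g,r,d)=g-(r+1)(g-d+r)
\end{equation*}
vanishes, the map $\eta$ from the space $\sgrd$ of linear series to
the moduli space of curves is generically finite. The class of such a
divisor can then often be expressed through the push-forwards of three
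tautological classes $\alpha$, $\beta$, $\gamma$ on $\sgrd$. These
push-forwards were determined by Khosla \cite{Khosla}, and his formula
underlies later slope computations such as \cite{Cotterill} and
\cite{Tseng}. The purpose of this paper is to give a shorter proof of
it.

The main work in \cite{Khosla} concerns curves with a tail of genus 2.
When the tail is attached at a Weierstrass point, the fiber of $\eta$
becomes one-dimensional, and its contribution is found by a second
degeneration, a classification of limit linear series, and Schubert
calculus. Farkas \cite{Farkas.Koszul} computes push-forwards under
$\eta$ with the classical test curves of Harris and Mumford
\cite{HarMum}, which lead him to degeneracy loci in
$C\times W^r_d(C)$ for a curve $C$ of genus $g-1$. There too $\eta$
contracts curves lying over the test families, and the higher boundary
coefficients involve sums over Schubert indices. The class
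$\eta_*\gamma$ can also be approached through the divisor of
ramification points, by combining a theorem of Eisenbud and Harris
\cite[Theorem 4.1]{EH.irred} with the enumerative formula of Farkas and
Tarasca \cite{FarkasTarasca}.

We choose families along which $\eta$ contracts nothing. Their members
are obtained from a very general curve of genus $g-1$ by pinching a
divisor of degree 2 to a node or a cusp. The linear series on such a
curve form a complete subscheme of its Picard scheme, and that Picard
scheme contains no complete curve. So $\eta$ is finite, hence flat, at
\emph{every} member, and one Porteous computation gives $\eta_*\alpha$
and $\eta_*\gamma$ over irreducible curves. The class $\eta_*\beta$ is
found by taking a norm. The remaining coefficients follow from two
vanishing statements, which force them to be the values of a quadratic
polynomial. No limit linear series is classified or counted, and the
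local structure of a space of limit linear series is never needed.

Several ingredients are borrowed. Our two families are the images of
the test curves $C^0$ and $C^1$ of \cite{Farkas.Koszul} in the space of
pseudo-stable curves \cite{HassettHyeon}; the degeneracy loci, and
their evaluation by the Harris--Tu formula, follow
\cite{Farkas.Koszul}. Farkas has also recently used pseudo-stable
curves for a divisor class computation in rank two \cite{Farkas.19}.
Linear series on a pinched curve are the classical neutral series,
whose dimension Sernesi \cite{Sernesi} determined when the two pinched
points are general. The fact about Picard schemes belongs to the
classical theory of generalized Jacobians \cite{Serre}. The idea of
relating boundary coefficients through curves with a rational spine is
due to Eisenbud and Harris \cite{EH.Kodaira} and is used in
\cite{Khosla} as well; we need only spines with four special points.
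Our contribution is the finiteness of $\eta$ along the whole of both
families, and the resulting short route to the full formula.

Section~\ref{sec:statement} recalls the theorem.
Section~\ref{sec:families} defines the families, states four lemmas
about them, and deduces the theorem. The lemmas are proved in
Section~\ref{sec:proofs}.

\section{Statement of Theorem}
\label{sec:statement}

We work over $\C$, and Chow groups have rational coefficients. Fix
$g\ge1$ and $r,d\ge0$ with $\rho(g,r,d)=0$. Put $m=r+1$ and $n=g-d+r$,
so that
\begin{equation*}
  g=mn,\qquad d=r(n+1),\qquad \rho(g-1,r,d)=r,\qquad \rho(g-1,r,d-1)=-1.
\end{equation*}

\subsection{Linear series on pointed curves}

Let $\Mt\subset\Mb_{g,1}$ be the open substack of curves whose dual
graph is a tree once its loops are deleted. Its complement has
codimension at least 2.

\begin{defn}
  Let $\pi\colon X\to S$ be a family in $\Mt$ with section $\sigma$. A
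  \emph{marked $\grd$} on it is a pair $(\sL,\sV)$. Here $\sL$ is a
  line bundle on $X$, trivialized along $\sigma$, which has degree $d$
  on the marked component of each fiber and degree 0 on the others,
  and $\sV\to\pi_*\sL$ is a vector bundle of rank $m$ which injects
  into the space of sections of $\sL$ on each fiber.
\end{defn}

The theorem concerns the proper morphism $\eta\colon\sgrd\to\Mt$ from
the stack of limit linear series, whose fiber over a smooth curve
$(X,p)$ is $G^r_d(X)$. As in \cite{Khosla}, the cycle $[\sgrd]$ is the
closure of the generic fiber. The aspect on the marked component is a
marked $\grd$, except that $\sL$ may become a non-invertible
torsion-free sheaf at a non-separating node; \cite{Khosla} records such
a sheaf as a line bundle on a quasi-stable curve. This exception does
not occur over a general irreducible nodal curve, because it would give
a $\mathfrak g^r_{d-1}$ on the normalization. It is thus confined to
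codimension 2 in $\Mt$, and we may ignore it.

\subsection{Tautological Classes}

\begin{defn}
  If $\omega$ is the relative dualizing sheaf, set
  \begin{equation*}
    \alpha=\pi_*\bigl(c_1(\sL)^2\bigr),\qquad
    \beta=\pi_*\bigl(c_1(\sL)\,c_1(\omega)\bigr),\qquad
    \gamma=c_1(\sV).
  \end{equation*}
  We write $\eta_*\alpha$ for $\eta_*(\alpha\cap[\sgrd])$, and
  similarly for $\beta$ and $\gamma$.
\end{defn}

All three are first Chern classes of line bundles compatible with base
change, namely two Deligne pairings and a determinant.

\begin{rmk}
  \label{rmk:model}
  By a \emph{model} over an open substack $U\subset\Mt$ we mean a
  proper representable $U$-stack with a marked $\grd$, in which the
  generic fiber of $\eta$, with its universal series, is dense. Any
  model computes the restrictions of the three push-forwards to $U$.
  Indeed, away from codimension 2 in $U$ all models are finite and
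  have the same normalization. Moreover, over a discrete valuation
  ring with smooth generic curve, a marked $\grd$ is determined by its
  generic fiber: the multidegree and the trivialization determine
  $\sL$, and $\sV$ is saturated in $\pi_*\sL$.
\end{rmk}

\begin{rmk}
  \label{rmk:pic}
  For $g\ge3$, the group $A^1(\M_g)$ is spanned by $\lambda$, and
  $A^1(\Mt)=A^1(\Mb_{g,1})$ has the basis
  $\lambda,\psi,\delta_0,\dotsc,\delta_{g-1}$ \cite{Harer}, \cite{AC}.
  Here $\delta_0$ is the class of irreducible nodal curves, and for
  $i\ge1$ the general curve in $\delta_i$ has its marked point on a
  component of genus $i$.
\end{rmk}

\subsection{A Push-Forward Formula}

Let
\begin{equation*}
  N=g!\prod_{i=0}^r\frac{i!}{(g-d+r+i)!},\qquad
  \xi=3(g-1)+\frac{(r-1)(g+r+1)(3g-2d+r-3)}{g-d+2r+1}.
\end{equation*}
The first is Castelnuovo's number, the degree of $\eta$.

\begin{thm}[Khosla]
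  \label{main-thm}
  In $A^1(\Mt)$ we have
  \begin{align*}
    \frac{6(g-1)(g-2)}{dN}\,\eta_*\alpha
    &=6(gd-2g^2+8d-8g+4)\lambda-6d(g-2)\psi\\
    &\quad+(2g^2-gd+3g-4d-2)\delta_0\\
    &\quad+6\sum_{i=1}^{g-1}(g-i)(gd+2ig-2id-2d)\delta_i,\\
    \frac{2(g-1)}{dN}\,\eta_*\beta
    &=12\lambda-\delta_0+4\sum_{i=1}^{g-1}(g-i)(g-i-1)\delta_i
      -2(g-1)\psi,\\
    \frac{2(g-1)(g-2)}{N}\,\eta_*\gamma
    &=\bigl[-(g+3)\xi+5r(r+2)\bigr]\lambda-d(r+1)(g-2)\psi\\
    &\quad+\frac16\bigl[(g+1)\xi-3r(r+2)\bigr]\delta_0\\
    &\quad+\sum_{i=1}^{g-1}(g-i)\bigl[i\xi+(g-i-2)r(r+2)\bigr]\delta_i.
  \end{align*}
  When $d=0$, the first two formulas are read after multiplying by $d$.
\end{thm}

\section{Special Families of Curves}
\label{sec:families}

In the definitions and lemmas below we assume $g\ge3$ and $r\ge1$.

\subsection{Definitions of Families}

Let $\sU$ be the stack of integral curves of arithmetic genus $g$ with
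only nodes and ordinary cusps. It is a smooth Deligne--Mumford stack,
open in the stack of pseudo-stable curves \cite{HassettHyeon}. The
cuspidal curves have codimension 2, so $A^1(\sU)$ is spanned by
$\lambda$ and
\begin{equation*}
  \kappa=12\lambda-\delta_0.
\end{equation*}
By Mumford's relation, $\kappa=\pi_*(c_1(\omega)^2)$ on $\sU$.

Fix a very general curve $C$ of genus $g-1$. Its Jacobian is simple
\cite{Koizumi}. Fix also $y\in C$ such that $x-y$ is not torsion for
any $x\ne y$. This excludes only countably many $y$, because the
difference map $C\times C\to\Pic^0(C)$ has finite fibers away from the
diagonal.

\begin{defn}
  For $k=1,2$, let $B_k$ be a copy of $C$, and let
  $D\subset C\times B_k$ be the divisor with fibers
  \begin{equation*}
    D_x=kx+(2-k)y .
  \end{equation*}
  Collapse $D$ to a section, by keeping the functions whose
  restriction to $D$ comes from the base. Since $\sO_D/\sO_{B_k}$ is a
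  line bundle on $B_k$, this gives a flat family and commutes with
  base change. The fiber over $x$ has normalization $C$ and a single
  singular point, a node if $D_x$ is reduced and a cusp otherwise. We
  obtain maps $B_k\to\sU$.
\end{defn}

\begin{defn}
  Let $P\to\Mt$ be the family obtained by marking a point $p\ne y$ of
  $C$ and attaching a general pencil of plane cubics to $y$ at one of
  its base points.
\end{defn}

\begin{defn}
  For $1\le h\le g-2$, let $F_h=\Mb_{0,4}\to\Mt$ be the family obtained
  by attaching fixed general pointed curves of genera $1$, $1$, $h$,
  and $g-h-2$ at the four points of a stable rational curve. The last
  tail carries a general marked point. If $h=g-2$, we omit that tail
  and mark the fourth point instead.
\end{defn}

\subsection{Computations on the Special Families}

\begin{lemma}
  \label{lem:finite}
  There is an open substack $\sU^\circ\subset\sU$, containing the
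  images of $B_1$ and $B_2$, over which the stack of $\grd$'s is finite
  and flat.
\end{lemma}

We denote this cover by $\eta$ as well. Twisting $\sL$ and $\sV$ by a
line bundle of class $v$ from the base adds $2dv$, $(2g-2)v$, and $mv$
to $\alpha$, $\beta$, and $\gamma$. The $\Q$-line bundles with classes
\begin{equation}
  \label{eq:hat}
  \hat\alpha=\alpha-\frac{d}{g-1}\beta,\qquad
  \hat\gamma=\gamma-\frac{m}{2g-2}\beta
\end{equation}
are canonically unchanged. They are therefore defined on the cover of
$\sU^\circ$, without a marked point.

\begin{lemma}
  \label{lem:porteous}
  The push-forwards of these classes have the following degrees.
  \begin{equation*}
    \renewcommand{\arraystretch}{2.2}
    \begin{array}{c|cc}
      & \eta_*\hat\alpha/N & \eta_*\hat\gamma/N\\ \hline
      B_1 & \dfrac{d(d-2g-1)}{3} & -\dfrac{\xi+3r}{6}\\
      B_2 & -\dfrac{2gd(2g-2-d)}{g-1} & -\xi+\dfrac{r(r+2)}{g-1}
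    \end{array}
  \end{equation*}
\end{lemma}

\begin{lemma}
  \label{lem:vanishing}
  The classes
  \begin{equation*}
    A=\frac1N\eta_*\alpha-d^2\psi,\qquad
    \Gamma=\frac1N\eta_*\gamma-\binom m2\psi
  \end{equation*}
  have degree $0$ on $P$ and on every $F_h$.
\end{lemma}

\subsection{Pull-Back Maps on Divisors}

We index the boundary by the genus of the unmarked side: put
$\epsilon_h=\delta_{g-h}$ for $1\le h<g$, and $\epsilon_g=-\psi$. Every
class in $A^1(\Mt)$ has a unique expression
\begin{equation}
  \label{eq:basis}
  a\lambda+b(12\lambda-\delta_0)+\sum_{h=1}^g c_h\epsilon_h .
\end{equation}

\begin{lemma}
  \label{lem:pull-back}
  \begin{enumerate}
  \item The degrees of $(\lambda,\kappa)$ are $(1,2g-2)$ on $B_1$ and
    $(4-2g,0)$ on $B_2$.
  \item The class \eqref{eq:basis} has degree $a-c_1$ on $P$, and
    degree $c_2+2c_{h+1}-2c_1-c_h-c_{h+2}$ on $F_h$.
  \end{enumerate}
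\end{lemma}

\begin{proof}[Proof of Theorem \ref{main-thm}]
  If $r=0$, then $d=\xi=0$ and $\sL$ and $\sV$ are trivial, so there is
  nothing to prove. Assume $r\ge1$, so that $g\ge2$.

  \emph{The class $\beta$.} After removing a subset of codimension 2
  from the base, we have a finite flat model, and every curve has at
  most one node. Let $Y_h$ be the divisor in the universal curve formed
  by the unmarked components of genus $h$. We claim that the norm of
  $\sL$ has class
  \begin{equation}
    \label{eq:norm}
    \eta_*c_1(\sL)=\frac{dN}{2g-2}
    \Bigl(c_1(\omega)+\sum_{h=1}^{g-1}(2h-1)Y_h-\pi^*\psi\Bigr).
  \end{equation}
  On the generic curve, the norm is the product of the $N$ line
  bundles. This product does not depend on the marked point, so a power
  of it extends to the universal curve $\M_{g,1}$ over $\M_g$. By
  Remark~\ref{rmk:pic}, its class is a rational multiple of the
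  canonical class. (This is the weak Franchetta theorem. For $g=2$ the
  only series is the canonical one.) Hence the two sides of
  \eqref{eq:norm} differ by a vertical divisor. Both have degree 0 on
  every unmarked component, so the difference comes from the base.
  Both are trivial along $\sigma$, so the difference is zero.

  Multiply \eqref{eq:norm} by $c_1(\omega)$ and apply $\pi_*$. Since
  \begin{equation*}
    \pi_*\bigl(c_1(\omega)^2\bigr)=12\lambda-\sum_{i=0}^{g-1}\delta_i,
    \qquad \pi_*\bigl(c_1(\omega)Y_h\bigr)=(2h-1)\delta_{g-h},
  \end{equation*}
  and $(2h-1)^2-1=4h(h-1)$, we get the formula for $\eta_*\beta$. If
  $g=2$, then $(r,d,\xi)=(1,2,3)$ and the other two formulas read
  $0=0$. Assume from now on that $g\ge3$.

  \emph{Irreducible curves.} By Lemma~\ref{lem:pull-back}(1), a class on
  $\sU$ with degrees $v_1,v_2$ on $B_1,B_2$ equals
  \begin{equation}
    \label{eq:solve}
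    a\lambda+\frac{v_1-a}{2g-2}\,\kappa,\qquad\text{where}\quad
    a=-\frac{v_2}{2g-4}.
  \end{equation}
  In particular, any divisor in $\sU\setminus\sU^\circ$ has class zero.
  So we lose nothing by restricting to $\sU^\circ$, or to its preimage
  in the stack $\Mi$ of irreducible pointed stable curves, and
  Lemma~\ref{lem:porteous} determines $\eta_*\hat\alpha$ and
  $\eta_*\hat\gamma$ on $\Mi$. There we also know that
  $\eta_*\beta/N=d\kappa/(2g-2)-d\psi$. Combining \eqref{eq:hat} and
  \eqref{eq:solve}, and using $md=r(g-1)+r(r+2)$, we obtain the
  following coefficients of $A$ and $\Gamma$ in \eqref{eq:basis}.
  \begin{equation*}
    \renewcommand{\arraystretch}{2.2}
    \begin{array}{c|ccc}
      & a & b & c_g\\ \hline
      A & \dfrac{gd(2g-2-d)}{(g-1)(g-2)}
        & -\dfrac{d(2g^2-gd+3g-4d-2)}{6(g-1)(g-2)}
        & \dfrac{gd^2}{g-1}\\
      \Gamma & \dfrac{(g-1)\xi-r(r+2)}{2(g-1)(g-2)}
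        & -\dfrac{(g+1)\xi-3r(r+2)}{12(g-1)(g-2)}
        & \dfrac{gr(r+2)}{2(g-1)}
    \end{array}
  \end{equation*}
  The coefficients of $\lambda$, $\delta_0$, and $\psi$ are $a+12b$,
  $-b$, and $-c_g$, in agreement with the theorem.

  \emph{The remaining boundary.} Put $c_0=0$. By Lemmas
  \ref{lem:vanishing} and \ref{lem:pull-back}(2), both $A$ and $\Gamma$
  satisfy $c_1=a$ and
  \begin{equation*}
    c_{h+2}-2c_{h+1}+c_h=c_2-2c_1\qquad(0\le h\le g-2).
  \end{equation*}
  Thus $c_h$ is a polynomial of degree at most 2 in $h$. Interpolating
  at $h=0,1,g$ gives
  \begin{equation*}
    c_{g-i}=\frac{g-i}{g-1}\Bigl(ia+(g-i-1)\frac{c_g}{g}\Bigr).
  \end{equation*}
  For $A$ and $\Gamma$ this is, respectively,
  \begin{equation*}
    \frac{d(g-i)(gd+2ig-2id-2d)}{(g-1)(g-2)}\quad\text{and}\quad
    \frac{(g-i)\bigl[i\xi+(g-i-2)r(r+2)\bigr]}{2(g-1)(g-2)},
  \end{equation*}
  which are the required coefficients of $\delta_i$.
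\end{proof}

\section{Proofs of Lemmas}
\label{sec:proofs}

By the Brill--Noether and Gieseker--Petri theorems \cite{GH},
\cite{Gieseker}, the scheme $G=G^r_d(C)$ is smooth of dimension $r$,
and $C$ has no $\mathfrak g^r_{d-1}$. Every $\grd$ on $C$ is therefore
complete and base-point free. In the first two proofs, $(\sL,\sV)$ is
the universal series on $C\times G$, with $\sL$ trivial along
$\{y\}\times G$. On $B_k\times G$ let $\sE=\pi_*(\sL|_D)$, a bundle of
rank 2, and let
\begin{equation*}
  Z_k\subset B_k\times G
\end{equation*}
be the subscheme where the restriction map $\sV\to\sE$ has rank at most
1.

The scheme $Z_k$ is the relative scheme of $\grd$'s of the family over
$B_k$ (compare \cite[Proposition 3.2]{Sernesi}). Indeed, after any base
change, a line bundle on the pinched curve amounts to a line bundle $L$
on $C$ and a line subbundle $\Lambda\subset\pi_*(L|_D)$ that generates
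$L|_D$ over $\sO_D$. Its sections are the sections of $L$ whose
restriction to $D$ lies in $\Lambda$. A base-point-free series $V$ maps
into such a $\Lambda$ exactly when the $2\times2$ minors of
$V\to\pi_*(L|_D)$ vanish, and then $\Lambda$ must be the image of $V$.

\begin{proof}[Proof of Lemma \ref{lem:finite}]
  Let $X$ be the member of either family over a point $x$. By the
  above, $G^r_d(X)$ is projective and injects into $\Pic^d(C)$. Suppose
  that it is infinite. Then there are a smooth complete curve $T$ and a
  line bundle on $X\times T$ whose pull-back to $C\times\{t\}$ varies
  with $t\in T$. This bundle defines a morphism $X\to\Pic(T)$, and the
  composite
  \begin{equation*}
    \phi\colon C\to X\to\Pic(T)
  \end{equation*}
  is non-constant by the see-saw principle. Up to translation, $\phi$
  is the Abel--Jacobi embedding followed by a non-zero homomorphism
  $\Pic^0(C)\to\Pic^0(T)$. The kernel is finite, since $\Pic^0(C)$ is
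  simple. Hence $\phi$ is an immersion, so $X$ has no cusp. But if $X$
  is nodal, then $\phi(x)=\phi(y)$ with $x\ne y$, so $x-y$ is torsion,
  contrary to the choice of $y$. Thus $G^r_d(X)$ is finite.

  Consider the pairs consisting of a rank-one torsion-free sheaf of
  degree $d$ and an $m$-dimensional space of its sections. They form a
  stack proper over $\sU$, because the compactified Jacobian of a
  family of integral curves is proper \cite{AK}. A non-invertible such
  sheaf on $X$ would be the direct image of a line bundle on $C$
  carrying a $\mathfrak g^r_{d-1}$, so there is none. Let $\sU^\circ$
  be the open substack over which the fibers are finite and contain
  only invertible sheaves. Over it $\eta$ is finite.

  Locally on the relative Picard scheme, represent the cohomology of
  the universal line bundle by a map $K^0\to K^1$ of vector bundles of
  ranks $k_0$ and $k_1$, where $k_0-k_1=d+1-g$. The $\grd$'s are the
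  zeros of the map to $K^1$ from the tautological subbundle on the
  Grassmann bundle of $m$-planes in $K^0$. This Grassmann bundle is
  smooth over $\sU$ of relative dimension $g+m(k_0-m)$, which equals
  the number $mk_1$ of equations because $\rho=0$. As the fibers are
  finite, $\eta$ is a relative complete intersection over $\sU^\circ$,
  hence flat.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:porteous}]
  By Lemma~\ref{lem:finite}, the scheme $Z_k$ has the expected
  dimension 1, and we must compute the degrees of $\hat\alpha$ and
  $\hat\gamma$ on $[Z_k]$. We work in the cohomology of $B_k\times G$.
  Let $z$ be the class of a point of $B_k=C$, and let $\theta$ be the
  theta class. By \cite[Chapter VIII, \S2]{ACGH},
  \begin{equation*}
    \ell:=c_1(\sL)=dz+t,\qquad z^2=zt=0,\qquad t^2=-2z\theta .
  \end{equation*}
  Since the dualizing sheaf of the pinched family pulls back to
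  $\omega_C(D)$, on $Z_k$ we have
  \begin{equation*}
    \alpha=-2\theta,\qquad\beta=k\ell,\qquad\gamma=-e_1,
    \qquad\text{where } e_j=c_j(\sV^\vee).
  \end{equation*}

  The line bundle $\sO_D/\sO_{B_k}$ is isomorphic to the ideal of the
  diagonal in $D$. It is $\sO_C(-y)$ for $k=1$ and $\omega_C$ for
  $k=2$, of degrees $u_1=-1$ and $u_2=2g-4$. Restriction to the
  diagonal shows that $\sE$ has Chern roots $\ell$ and
  $(k-1)\ell+u_kz$. The Porteous formula \cite[Theorem 14.4]{Fulton}
  gives
  \begin{equation*}
    [Z_k]=c_r(\sV^\vee-\sE^\vee)
    =e_r+\bigl((kd+u_k)z+kt\bigr)e_{r-1}-k(k+1)z\theta e_{r-2}.
  \end{equation*}
  Put $Np_j=\int_G\theta^je_{r-j}$ and
  $Nq_j=\int_G\theta^{j-1}e_1e_{r-j}$. Then the degrees on $Z_k$ are
  \begin{equation}
    \label{eq:degrees}
    \begin{aligned}
      \deg\alpha/N&=-2(kd+u_k)p_1+2k(k+1)p_2,\\
      \deg\beta/N&=kd\,p_0-2k^2p_1,\\
      \deg\gamma/N&=-(kd+u_k)q_1+k(k+1)q_2.
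    \end{aligned}
  \end{equation}

  To evaluate these we use the Harris--Tu formula for the Chern numbers
  of a kernel bundle \cite{HarrisTu}, applied to the determinantal
  description of $G$ in \cite[Chapter VII]{ACGH}. For the Schur
  polynomial $S_\mu$ of a partition with $|\mu|\le r$, it reads
  \begin{align*}
    \langle\mu\rangle:=\int_G S_\mu(\sV^\vee)\,\theta^{r-|\mu|}
    &=(g-1)!\,\det\Bigl(\frac1{(n-1+\mu_i-i+j)!}\Bigr)_{1\le i,j\le m}\\
    &=(g-1)!\,\frac{\prod_{i<j}(l_i-l_j)}{\prod_i l_i!},
  \end{align*}
  where $l_i=\mu_i+s-1-i$ and $s=m+n$. For $\mu=(1^j)$ we have
  $S_\mu=e_j$, and the $l_i$ are the integers from $n-1$ to $s-1$ other
  than $s-1-j$. Therefore
  \begin{equation*}
    \langle1^j\rangle=\frac Ng\binom mj\frac{(s-1-j)!}{(n-1)!},
  \end{equation*}
  and in particular
  \begin{equation*}
    p_0=1,\qquad p_1=\frac d2,\qquad
    p_2=\frac{d(m-2)(n+2)}6=\frac{d(2d-g-2)}6 .
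  \end{equation*}
  Passing from $(1^j)$ to $(2,1^{j-1})$ raises $l_1$ from $s-1$ to $s$.
  The differences $l_1-l_i$, which run through
  $\{1,\dotsc,m\}\setminus\{j\}$, each increase by 1. By Pieri's rule,
  \begin{equation*}
    \int_Ge_1e_j\theta^{r-j-1}
    =\langle1^{j+1}\rangle+\frac{(m+1)j}{s(j+1)}\langle1^j\rangle
    \qquad(0\le j<r).
  \end{equation*}
  Taking $j=r-1$ and $j=r-2$ gives
  \begin{equation*}
    q_1=\frac{r(g+m+2)}{2s},\qquad q_2=\frac{d(m-2)(g+2m+3)}{6s}.
  \end{equation*}
  The formulas for $p_2$ and $q_2$ remain valid for $r=1$, where both
  numbers vanish. Finally,
  \begin{equation*}
    3q_2=(2d-g-1)q_1-r,\qquad \xi=2(2g-d-1)q_1+r .
  \end{equation*}
  For the first identity, use $2d-g-1=(m-2)(n+2)+1$. For the second,
  use $2g-d-1=g+n-m$ and $\xi=3(g-1)+m(m^2-4)(n^2-1)/s$; both sides
  equal $(m^2-1)(mn^2+3n-m)/s$. The three numbers \eqref{eq:degrees}
  are thus
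  \begin{align*}
    &\tfrac13d(d-2g-1), && 0, && -\tfrac16(\xi+3r) && \text{for } k=1,\\
    &2d(d-2g), && -2d, && -(\xi+r) && \text{for } k=2.
  \end{align*}
  Substituting in \eqref{eq:hat} proves the lemma.
\end{proof}

For the next proof we recall two basic facts from
\cite[\S\S1--2 and Theorem 4.5]{EH.limit}. The \emph{adjusted
Brill--Noether number} of a $\grd$ on a smooth pointed curve $Y$ is
$\rho(g(Y),r,d)$ minus the ramification weights at the given points.
\begin{enumerate}
\item[(i)] On a general pointed curve, and on $\Proj^1$ with any
  distinct points, this number is non-negative for every $\grd$, and it
  is zero for only finitely many.
\item[(ii)] If a $\grd$ on smooth curves specializes to a curve of
  compact type, then the adjusted numbers of its aspects, taken with
  respect to the nodes, have sum at most $\rho(g,r,d)$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:vanishing}]
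  By \cite[Theorem 1.1 and \S3]{HassettHyeon}, the elliptic tails in any
  family of stable curves of genus $g\ge3$ can be contracted to cusps,
  compatibly with base change. Every member of $P$ contracts to the
  same pointed curve, namely $(C,p)$ with a cusp at $y$, and this curve
  lies in $\sU^\circ$. Pulling back the cover of Lemma~\ref{lem:finite}
  and its universal series along the contraction gives a finite flat
  model near $P$. Its classes $\alpha$ and $\gamma$ are pulled back from
  the contracted family, so they have degree 0 over $P$. The same is
  true of $\psi$.

  For $F_h$ we work over the curves of compact type. There the relative
  Picard scheme of fixed multidegree is proper, and hence so is the
  stack of marked $\grd$'s. We take as a model the closure of the
  generic fiber in that stack. Push-forward commutes with Gysin
  pull-back \cite[Chapter 6]{Fulton}, so it suffices to show that
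  $\alpha-d^2\psi$ and $\gamma-\binom m2\psi$ have degree 0 on every
  smooth complete curve $T$ mapping to the part of the model over $F_h$.

  A point of $T$ is a limit of series on smooth curves. Apply (i) and
  (ii) to its aspects, counting the marked point among the special
  points in (i). Since $\rho=0$, the marked aspect is unramified at the
  marked point, and the aspect on each tail belongs to a fixed finite
  set.

  The first conclusion says that the Wronskian at the marked point,
  \begin{equation*}
    \det\sV\longrightarrow
    \sigma^*\bigl(\sL^{\otimes m}\otimes\omega^{\otimes\binom m2}\bigr),
  \end{equation*}
  is an isomorphism over $T$. Hence $\gamma=\binom m2\psi$ on $T$. Next,
  $\sL(-d\sigma)$ has degree 0 on every component of every fiber. It is
  therefore trivial on the rational spines, and by the second
  conclusion its restriction to each tail is constant along $T$. On
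  each of these pieces of the total space it is numerically a pull-back
  from $T$, so its self-intersection is 0. As $\sigma^*\sL$ is trivial
  and $\sigma^2=-\psi$, this self-intersection is the degree of
  $\alpha-d^2\psi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pull-back}]
  (1) For the pinched family $\pi\colon X\to B_k$, the exact sequence
  \begin{equation*}
    0\to\sO_D/\sO_{B_k}\to R^1\pi_*\sO_X\to
    H^1(C,\sO_C)\otimes\sO_{B_k}\to0
  \end{equation*}
  gives $\deg\lambda=-u_k$. On $C\times B_k$ we compute
  $\deg\kappa=(K_C+D)^2=k(2-k)(2g-2)$.

  (2) On $P$ the classes $\lambda$, $\delta_0$, $\epsilon_1$ have the
  well-known degrees $1$, $12$, $-1$ \cite{HarMum}, and the other
  $\epsilon_h$ have degree 0. Each cotangent class on $\Mb_{0,4}$ has
  degree 1, so on $F_h$ the four special points contribute $-1$ each to
  $\epsilon_1$, $\epsilon_1$, $\epsilon_h$, $\epsilon_{h+2}$. This
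  includes the case $h=g-2$, since $\epsilon_g=-\psi$. The three
  reducible spines contribute $1$ each to $\epsilon_2$,
  $\epsilon_{h+1}$, $\epsilon_{h+1}$, and $\lambda$ and $\delta_0$ have
  degree 0.
\end{proof}

\end{document}
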